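\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The Optimal Bound for Packing a Degree Sequence With a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_1$ and $G_2$ be $n$-vertex graphs with maximum degrees $\Delta_1$ and $\Delta_2$. The degree sequence of $G_1$ packs with $G_2$ if it has a realization in the complement of $G_2$. Shook proved that this holds under a hypothesis slightly weaker than that of the Bollob\'as--Eldridge--Catlin conjecture. We determine the optimal bound for every $\Delta_1\geq 4$ and every $\Delta_2$: the sequence packs whenever
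\[(\Delta_1-1)(\Delta_2+1)<n,\]
unless the edges of $G_1$ form a clique of order $\Delta_1+1$ and $G_2$ has no independent set of that size. We also show that if $G_2$ has such an independent set, then $(\Delta_1+8)(\Delta_2+8)\leq 2n$ suffices. This asymptotically halves the number of vertices required, and the factor $2$ is best possible.
\end{abstract}

\section{Introduction}
Graphs are finite and simple. We write $d_G(v)$, $N_G(v)$, and $N_G[v]$ for the degree, neighborhood, and closed neighborhood of a vertex, and $N_G(Y)$ for the union of the neighborhoods of the vertices in $Y$. The complement and independence number of $G$ are $\overline G$ and $\alpha(G)$. Deleting the isolated vertices of $G$ leaves $G^+$, and $K^k$ is the complete graph of order $k$. We put $f(Y)=\sum_{v\in Y}f(v)$, and $\one_x$ is the indicator function of $x$. Throughout, $G_1$ and $G_2$ have order $n$ and maximum degrees $\Delta_1,\Delta_2\geq1$.

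Sections~\ref{sec:bec} and~\ref{sec:seq} review earlier work. Our results and the examples that limit them are in Section~\ref{sec:results}. The two principal proofs occupy Sections~\ref{sec:mainproof} and~\ref{sec:halfproof}.

\subsection{The BEC Conjecture}\label{sec:bec}
The graphs $G_1$ and $G_2$ \emph{pack} if $\overline{G_2}$ contains a copy of $G_1$. Sauer and Spencer \cite{SS} showed that $2\Delta_1\Delta_2<n$ is enough. The central open problem is due to Bollob\'as and Eldridge \cite{BE} and to Catlin \cite{Catlin}.

\begin{conjecture}[BEC conjecture]
If $(\Delta_1+1)(\Delta_2+1)\leq n+1$, then $G_1$ and $G_2$ pack.
\end{conjecture}

Kim and Liu \cite{KL} recently proved the conjecture asymptotically. They, and independently Lin and Yang \cite{LY}, also proved it for large $n$ when one maximum degree is bounded. Kang, Kim, and Zhang \cite{KKZ} improved the error term in the asymptotic result. All of these results need $n>\Delta_1\Delta_2$. A logarithmic factor can be gained when one graph is bipartite \cite{ABSS} or has small fractional chromatic number \cite{KKZ}, and much more can be gained when it has small degeneracy \cite{BKN}.

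\subsection{Degree Sequence Packing}\label{sec:seq}
Let $\pi(G)$ be the degree sequence of $G$, taken up to order and including zeros. A sequence \emph{packs} with $G_2$ if it is the degree sequence of a spanning subgraph of $\overline{G_2}$. Our starting point is the following theorem.

\begin{theorem}[Shook \cite{Shook}]\label{thm:shook}
Let $g=0$ if $G_1^+$ is regular, and let $g=\Delta_2-1$ otherwise. Apart from four explicit families of pairs, $\pi(G_1)$ packs with $G_2$ whenever
\begin{equation}\label{eq:shook}
(\Delta_1+1)(\Delta_2+1)\leq n+1+\min\{\Delta_1,\Delta_2\}+g.
\end{equation}
\end{theorem}

Long sequences with bounded terms and no zeros need far less.

\begin{theorem}[Csaba and V\'as\'arhelyi \cite{CV}]\label{thm:cv}
Let $\eta>0$, and let $n$ be large in terms of $\eta$ and $\Delta_1$. If $G_1$ has no isolated vertex and $\Delta_2\leq(\frac12-\eta)n-1$, then $\pi(G_1)$ packs with $G_2$.
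\end{theorem}

\section{Our Contributions}\label{sec:results}
The following is our main theorem. It is proved in Section~\ref{sec:mainproof}.

\begin{theorem}\label{thm:main}
Let $\Delta\geq\max\{\Delta_1,4\}$ be an integer. If
\begin{equation}\label{eq:main}
(\Delta-1)(\Delta_2+1)<n,
\end{equation}
then $\pi(G_1)$ packs with $G_2$, unless $G_1^+=K^{\Delta+1}$ and $\alpha(G_2)=\Delta$.
\end{theorem}

For $\Delta=\Delta_1$, condition \eqref{eq:main} reads $(\Delta_1+1)(\Delta_2+1)\leq n+1+2\Delta_2$. Thus the term $\min\{\Delta_1,\Delta_2\}+g$ of \eqref{eq:shook} is replaced by $2\Delta_2$, which is always larger.

The bound is sharp for all $\Delta_1\geq4$ and $\Delta_2\geq1$. Let $G_2$ consist of $\Delta_1-1$ disjoint copies of $K^{\Delta_2+1}$, so that $n=(\Delta_1-1)(\Delta_2+1)$. Obtain $G_1^+$ from $K^{\Delta_1}$ by joining a new vertex to some, but not all, of its vertices. Every realization of $\pi(G_1)$ is isomorphic to $G_1$, and none packs with $G_2$ because $\alpha(G_2)=\Delta_1-1$.

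We also obtain the exact bound when no exception is allowed.

\begin{corollary}\label{cor:all}
If $\Delta_1\geq2$ and $\Delta_1(\Delta_2+1)<n$, then $\pi(G_1)$ packs with $G_2$. This is best possible for all $\Delta_1\geq 2$ and $\Delta_2\geq1$.
\end{corollary}
\begin{proof}
For $\Delta_1\geq3$, apply Theorem~\ref{thm:main} with $\Delta=\Delta_1+1$. For $\Delta_1=2$, the positive terms of $\pi(G_1)$ are realized by one cycle or by disjoint paths. The minimum degree of $\overline{G_2}$ exceeds $n/2$, so by Bondy's theorem \cite{Bondy} it has cycles of all lengths from $3$ to $n$, and it contains this realization. For sharpness, take $G_1^+=K^{\Delta_1+1}$ and let $G_2$ consist of $\Delta_1$ disjoint copies of $K^{\Delta_2+1}$.
\end{proof}

\subsection{Halving the Bound}
In both examples above, the independence number of $G_2$ is too small. The next theorem, proved in Section~\ref{sec:halfproof}, shows that there is no other obstruction until $n$ has dropped by about half.

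\begin{theorem}\label{thm:half}
If $\alpha(G_2)>\Delta_1$ and $(\Delta_1+8)(\Delta_2+8)\leq2n$, then $\pi(G_1)$ packs with $G_2$.
\end{theorem}

In this range, therefore, $\overline{G_2}$ realizes every graphic sequence of length $n$ with terms at most $\Delta_1$ if and only if it contains $K^{\Delta_1+1}$. Regular sequences other than that of a clique need no hypothesis on $\alpha(G_2)$.

\begin{theorem}\label{thm:regular}
If $G_1^+$ is regular but not complete, $\Delta_1\geq6$, and $(\Delta_1+2)(\Delta_2+2)<2n$, then $\pi(G_1)$ packs with $G_2$.
\end{theorem}

This is proved in Section~\ref{sec:factors}. In neither theorem can the factor $2$ be increased. To see this, let $\Delta_1$ and $\Delta_2$ be even, and let $G_1^+$ be $K^{\Delta_1+2}$ minus a perfect matching. Let $G_2$ consist of an isolated vertex and $\Delta_1/2$ copies of $K^{\Delta_2+2}$ minus a perfect matching. Then $\alpha(G_2)=\Delta_1+1$ and $2n=\Delta_1(\Delta_2+2)+2$. Among any $\Delta_1+2$ vertices of $G_2$, three lie in one component and span two adjacent edges. Hence $\pi(G_1)$ does not pack with $G_2$.

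When $G_1$ is a unigraph, that is, the only realization of its degree sequence, these results give a packing of $G_1$ itself.

\subsection{Maximum Degree Three}
We expect Theorem~\ref{thm:main} to hold for $\Delta=3$ as well, but we have not proved this. For $\Delta_1=3$ we have Corollary~\ref{cor:all}, and known results give the expected bound asymptotically.

\begin{proposition}
Let $\eta>0$ and let $n$ be large in terms of $\eta$. If $\Delta_1=3$, $G_1^+\neq K^4$, and $\Delta_2\leq(\frac12-\eta)n$, then $\pi(G_1)$ packs with $G_2$.
\end{proposition}
\begin{proof}
Let $m=|G_1^+|$. If $m$ exceeds a suitable $m_0(\eta)$, then the hypergeometric tail bound shows that some $m$ vertices of $G_2$ induce a graph with maximum degree at most $\frac{1-\eta}{2}m-1$. Theorem~\ref{thm:cv} applies to this graph. Otherwise, take a realization with the fewest components. It has no $K^4$, since an edge exchange would merge a $K^4$ with another nontrivial component. By Brooks' theorem it is $3$-colorable, so the Erd\H{o}s--Stone theorem places it in $\overline{G_2}$.
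\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
From now on, $G=G_2$, $V=V(G)$, and $D=\Delta_2$. As in \cite{Shook}, we study a packing that fails only at a vertex of least positive degree. The sets $I$, $W$, $S$ and the exchanges in Lemma~\ref{lem:ex} are adapted from that paper, although we do not use Theorem~\ref{thm:shook}. Our argument differs in adding one edge at a time and in treating nearly regular sequences separately, on a sparsest vertex set of the right size.

\subsection{Edge Exchanges}
Let $f$ assign a non-negative integer to each vertex, and let $X=\{v:f(v)>0\}$. An \emph{$f$-graph} is a graph $H$ on $V$ that is edge-disjoint from $G$ and satisfies $d_H\leq f$. It is \emph{maximum} if no $f$-graph has more edges. A pair $(x,y)$, where $x=y$ is allowed, is \emph{open} if $d_H+\one_x+\one_y\leq f$.

Put $J=G\cup H$. Two vertices are \emph{linked} if they are equal or adjacent in $J$, and otherwise they are \emph{free} to each other. Given an open pair $(x,y)$, define
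\[A=X-N_J[x],\quad B=X-N_J[y],\quad I=A\cap B,\quad W=X-(A\cup B),\quad S=N_H(I),\]
and let $s=|S|$.

\begin{lemma}\label{lem:ex}
Let $(x,y)$ be an open pair of a maximum $f$-graph $H$.
\begin{enumerate}[label=(\alph*),nosep]
\item The vertices $x$ and $y$ are linked, and $d_H=f$ on $A\cup B$.
\item If $a\in A$ and $az\in E(H)$, then $H-az+ax$ is a maximum $f$-graph with open pair $(z,y)$. We call this a \emph{shift} to $z$ through $a$.
\item No edge of $H$ joins $A$ to $B$. Thus $N_H(A)\subseteq N_J[y]$, and $I$ is independent in $H$.
\item Let $a\in A$ and $b\in B$, with $x\neq y$ or $a\neq b$. Then every vertex of $N_H(a)$ is linked to every vertex of $N_H(b)$.
\item If $x\neq y$, then $S\subseteq W-\{x,y\}$, and $S\cup\{x,y\}$ is a clique of $J$.
\end{enumerate}
Suppose also that $x\neq y$, that $d_H=f-1$ at $x$ and $y$, and that $f(y)=\delta=\min_Xf$.
\begin{enumerate}[label=(\alph*),nosep,start=6]
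\item If $xy\in E(H)$ and $A\neq\emptyset$, then some shift gives an open pair $(z,y)$ with $zy\in E(G)$.
\item If $xy\in E(G)$, then $|W|\geq\delta+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) failed, we could add an edge to $H$. Part (b) is immediate. An edge $ab$ violating (c) could be replaced by $xa$ and $yb$. If $z\in N_H(a)$ and $z'\in N_H(b)$ violate (d), replace $az,bz'$ by $xa,yb,zz'$. By (c), the two old edges are distinct, as are the three new ones, so $H$ was not maximum. Part (e) follows from (a), (c), and (d).

For (f), a vertex $a\in A$ has at least $\delta$ neighbors in $H$, none equal to $x$, whereas $|N_H[y]-x|=\delta-1$. Shift to some $z\in N_H(a)-N_H[y]$ and apply (a).

For (g), if $A\cap N_H(y)=\emptyset$, then $W$ contains $N_H[y]\cup\{x\}$. The case $B\cap N_H(x)=\emptyset$ is similar. Otherwise, take $a\in A\cap N_H(y)$ and $b\in B\cap N_H(x)$. By (c) and (d), $W$ contains $N_H(a)\cup\{x\}$. Each of these subsets has at least $\delta+1$ vertices.
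\end{proof}

\subsection{Regular Factors}\label{sec:factors}
Let $X\subseteq V$ have $m$ vertices, and write $g(v)=|N_G(v)\cap X|$. Call $X$ \emph{$d$-good} if $\overline G[X]$ has a subgraph with $\lfloor dm/2\rfloor$ edges and maximum degree at most $d$.

\begin{lemma}\label{lem:ore}
If $m>d\geq2$ and $X$ is not $d$-good, then $g(u)+g(v)\geq m-d+1$ for some distinct $u,v\in X$.
\end{lemma}
\begin{proof}
We may assume that $g<m-d$ on $X$, since a vertex with $g\geq m-d$ and one of its neighbors would do. Let $f$ be $d$ on $X$ and $0$ elsewhere. Every maximum $f$-graph has an open pair.

Suppose first that some maximum $f$-graph $H$ has an open pair $(x,x)$. Then $A=I$ and $|A|\geq m-d+1-g(x)\geq2$. Choose $z\in S$ to maximize $c=|N_H(z)\cap A|$. It suffices to show that $g(z)\geq|A|$. If $c=1$, then by Lemma~\ref{lem:ex}(c,d), $z$ has at least $d(|A|-1)+2$ neighbors in $J[X]$, so $g(z)\geq d(|A|-2)+2\geq|A|$. If $c\geq2$, then $z$ is linked to all of $S\cup\{x\}$, so $g(z)\geq s+c-d$. This is at least $|A|$, because $sc\geq d|A|$ and $(d-c)(|A|-c)\geq0$.

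Now suppose that there is no such graph. Take a maximum $f$-graph $H$ with an open pair $(x,y)$. Since $g(x)<m-d$, the set $A$ is nonempty, and by Lemma~\ref{lem:ex}(f) we may assume $xy\in E(G)$. We have
\[m=|X-A|+|X-B|-|W|+|I|=2d+g(x)+g(y)-|W|+|I|,\]
so it suffices to show that $|W|-|I|\geq d+1$. If $I=\emptyset$, this is Lemma~\ref{lem:ex}(g). Otherwise, note that no vertex $z$ has two $H$-neighbors $a,b\in I$, since replacing $az,bz$ by $ax,by$ would make $(z,z)$ open. Hence $|W|\geq d|I|+2$, which is enough.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $X$ span the fewest edges of $G$ among all $m$-sets. If $G[X]$ has $e$ edges and maximum degree $j$, then $(n-m-1)j+2e\leq(m-1)D$.
\end{lemma}
\begin{proof}
Let $x\in X$ have $g(x)=j$. By minimality, each vertex outside $X$ has at least $j$ neighbors in $X-x$. The $G$-degrees of the vertices in $X-x$ therefore sum to at least $(n-m)j+2e-j$.
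\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $d=\Delta_1$ and $m=|G_1^+|\geq d+2$, and take $X$ as in Lemma~\ref{lem:sparse}. Suppose $X$ is not $d$-good. By Lemma~\ref{lem:ore}, $m\leq2j+d-1$, so $2\leq j\leq D$. As $e\geq j$, Lemma~\ref{lem:sparse} gives
\[n\leq(m-1)(1+D/j)\leq(2j+d-2)(1+D/j).\]
The right side is convex in $j$. Its value at $j=2$ is $(d+2)(D+2)/2$, and its value at $j=D$ is smaller by $(d-6)(D-2)/2\geq0$. This contradicts the hypothesis.
\end{proof}

\subsection{Beginning of the Proof}
Let $\pi$ be a graphic sequence of length $n$ with terms at most $\Delta$. We write $m$ for the number of its positive terms and $\delta$ for the least of them. Call $\pi$ \emph{critical} if it does not pack with $G$, but has a realization $R$ such that the degree sequence of every proper spanning subgraph of $R$ does.

A \emph{near-packing} consists of an assignment $f$ of the terms of $\pi$ to $V$, an $f$-graph $H$, and distinct vertices $x,y$ with $f(y)=\delta$ and $d_H=f-\one_x-\one_y$. If $\pi$ does not pack, then $H$ is maximum and Lemma~\ref{lem:ex} applies. Note that
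\[|N_J[x]|\leq D+\Delta\qquad\text{and}\qquad|N_J[y]|\leq D+\delta.\]

\begin{lemma}\label{lem:crit}
A critical sequence has a near-packing and satisfies $n<m+\delta D$. If $\delta=1$, then every near-packing satisfies $s\leq D-1$ and $|I|\geq n-2D-\Delta+s+1$.
\end{lemma}
\begin{proof}
Let $y$ have degree $\delta$ in $R$. Deleting one edge at $y$ and packing the resulting sequence gives a near-packing. Now delete all edges at $y$ instead, and pack that sequence. Consider the $n-m+1$ vertices that represent $y$ or an isolated vertex of $R$. Each has a $G$-neighbor among the $\delta$ vertices representing $N_R(y)$, since otherwise we could join it to all of them and pack $\pi$. Thus $n-m+1\leq\delta D$.

Let $\delta=1$. In a near-packing, every vertex of $V-X$ is adjacent to $x$ in $G$, or it could replace $y$. Hence $V-I=N_J[x]\cup N_J[y]$. Both of these neighborhoods contain $S\cup\{x,y\}$, and the two bounds follow.
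\end{proof}

Assume now that $\Delta\geq4$ and that \eqref{eq:main} holds, that is,
\begin{equation}\label{eq:n}
n\geq(\Delta-1)D+\Delta.
\end{equation}
Then $\alpha(G)\geq\lceil n/(D+1)\rceil\geq\Delta$, which settles the case $G_1^+=K^{\Delta+1}$. Suppose that some other graphic sequence with terms at most $\Delta$ fails to pack, and let $\pi$ be one with least sum. A realization of $\pi$ with the fewest components contains no $K^{\Delta+1}$, since an edge exchange would merge it with another nontrivial component. Thus $\pi$ is critical. We distinguish three ranges of $\delta$.

\subsubsection{$\delta=1$}
Choose a near-packing with $\kappa=f(x)$ as large as possible. Shifts show that $f\leq\kappa$ on $S$, so $f(I)\leq\kappa s$. Put $\Sigma=\sum_{t\in I}(\kappa-f(t))$. Lemma~\ref{lem:crit} and \eqref{eq:n} give
\begin{equation}\label{eq:lower}
\Sigma/\kappa\geq|I|-s\geq(\Delta-3)D+1.
\end{equation}
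Let $U=N_H(x)$. This set has $\kappa-1$ vertices and is disjoint from $I$.

\begin{claim}\label{cl:transfer}
Every $t\in I$ with $f(t)<\kappa$ is linked to at least $f(t)+1$ vertices of $U$.
\end{claim}
\begin{proof}
Otherwise $t$ is free to $\kappa-1-f(t)$ vertices $u\in U$. Replace $xu$ by $tu$ for each of them, and add $ty$. Now $t$ has degree $\kappa$ and $x$ has degree $f(t)$, so $\pi$ packs.
\end{proof}

In particular, $\kappa-f(t)\leq\frac{\kappa-1}2|N_J(t)\cap U|$ for every $t\in I$. A vertex of $U-S$ is linked to at most $D$ vertices of $I$. By Lemma~\ref{lem:ex}(e), a vertex of $U\cap S$ is linked to at most $D+\kappa-1-s$. Therefore
\begin{equation}\label{eq:upper}
\Sigma/\kappa\leq\frac{\kappa-1}{2\kappa}\Big((\kappa-1)D+s\max\{\kappa-1-s,0\}\Big).
\end{equation}
The right side is nondecreasing in $\kappa$. If $\kappa\leq3$, it is at most $(2D+1)/3$, contrary to \eqref{eq:lower}. If $\Delta\geq5$, then $s(\Delta-1-s)\leq s(\Delta-4)+2\leq(\Delta-4)D+1$, and we get the contradiction
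\[\Sigma/\kappa\leq\frac{\Delta-1}{2\Delta}\big((2\Delta-5)D+1\big)<(\Delta-3)D+1.\]

Thus $\Delta=\kappa=4$, and $4(D+1)\leq\Sigma\leq\frac92D+3$. If $f(I)\leq3s$, then $s+D+1\leq|I|\leq3s$, and so $\Sigma\geq4|I|-3s\geq4(D+1)+s\geq\frac92(D+1)$, which is impossible. Hence some $z\in S$ has four $H$-neighbors in $I$.

Let $I'=\{t\in I:f(t)<4\}$. Each $t\in I'$ is linked to at least three vertices of $N_H(z)$. Indeed, if $t$ were free to two of them, we could shift to $z$ through a third, replace $zu$ by $tu$ for $3-f(t)$ of the two, and add $ty$. This would pack $\pi$.

On the other hand, each $u\in N_H(z)$ is linked to at most $D$ vertices of $I'$. It has no $H$-neighbor there, and if $u$ itself lies in $I'$, then Claim~\ref{cl:transfer} gives it a $G$-neighbor outside $I$. Hence $\Sigma\leq3|I'|\leq4D$, a contradiction.

\subsubsection{$2\leq\delta\leq\Delta-2$}
Put $k=\Delta-\delta\geq2$. By Lemma~\ref{lem:crit} and \eqref{eq:n}, $m>D+\Delta$, so $A\neq\emptyset$ in every near-packing. By Lemma~\ref{lem:ex}(f), we may choose one with $xy\in E(G)$. Let $N=N_H(y)$, a set of $\delta-1$ vertices, and fix $u\in N$. Write $\lambda(z)=|N_G(z)-X|$.

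\begin{claim}\label{cl:A}
We have $|A|\geq kD-\lambda(z)$ if $z\in N$, and also if $z\in N_H(a)$ for some $a\in I$ that is free to $u$.
\end{claim}
\begin{proof}
Every vertex of $V-X$ has a $G$-neighbor in $N\cup\{x\}$, or it could replace $y$. For $z\in N$, it follows that
\[n\leq|N_J[x]|+|A|+\sum_{v\in N}\lambda(v)\leq\Delta+(\delta-1)D+|A|+\lambda(z),\]
and \eqref{eq:n} gives the bound. In the second case, assume $z\notin N$. Delete the edges at $y$ and replace $az$ by $au$. The vertices other than $y$ that lack an edge are now those of $(N-u)\cup\{z,x\}$. So the same count applies with $(N-u)\cup\{z\}$ in place of $N$.
\end{proof}

In particular, $|A|\geq D$. The sets $A-I$ and $W$ are disjoint subsets of $N_J[y]$, so $|A|\leq|I|+D+\delta-|W|$. By Lemma~\ref{lem:ex}(g), $I$ is nonempty, and hence $\sigma=s-\delta\geq0$. Since $s+2\leq|W|\leq D+\delta$, we obtain
\begin{equation}\label{eq:AI}
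\sigma\leq D-2\qquad\text{and}\qquad|A|\leq|I|+D-\sigma-2.
\end{equation}
For $z\in S$, Lemma~\ref{lem:ex}(e) gives $\lambda(z)+|N_J(z)\cap I|+s+1\leq D+\Delta$. If Claim~\ref{cl:A} applies to such a $z$, then together with \eqref{eq:AI} this yields
\begin{equation}\label{eq:miss}
|I|-|N_J(z)\cap I|\geq(k-2)(D-1)+2\sigma+1\geq k\sigma+1.
\end{equation}

Some $a\in I$ is free to $u$. If $u\in S$, this follows from \eqref{eq:miss}. If $u\notin S$ were linked to all of $I$, then $\lambda(u)\leq D-|I|$, and Claim~\ref{cl:A} would give $|A|\geq D+|I|$, contrary to \eqref{eq:AI}.

Thus \eqref{eq:miss} holds for all vertices of $N_H(a)$, of which there are at least $\delta$. Counting the edges of $H$ between $I$ and $S$ gives
\[\delta|I|\leq\delta(|I|-k\sigma-1)+\sigma\Delta.\]
This is impossible, because $\delta k\geq\delta+k=\Delta$.

\subsubsection{$\delta\geq\Delta-1$}
Put $r=\Delta-1\geq3$. The positive terms of $\pi$ are $r$ or $r+1$, and $n\geq rD+r+1$. Let $Q$ be an independent set of $r+1$ vertices in $G$. As $2(n-r-1)>(r+1)D$, some vertex outside $Q$ has at most one neighbor in $Q$. So $\overline G$ contains $K^{r+2}$ minus an edge, and we must have $m\geq r+3$.

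\begin{claim}\label{cl:good}
No $m$-set is both $r$-good and $(r+1)$-good.
\end{claim}
\begin{proof}
Suppose $H_r$ and $H_{r+1}$ witness the two properties. Start with $H=H_r$. At each vertex, pair as many edges of $H-H_{r+1}$ as possible with edges of $H_{r+1}-H$. This splits the symmetric difference into alternating trails. While $H$ has fewer edges than $H_{r+1}$, some trail begins and ends with unpaired edges of $H_{r+1}$. Exchanging along it adds one edge to $H$, lowers no degree, and keeps all degrees at most $r+1$.

If $H_r$ has a vertex of degree $r-1$, then $r$ is odd and $H_{r+1}$ is regular. All unpaired edges then belong to $H_{r+1}$, and we start the first trail at that vertex. By repeating the step, we obtain graphs on the $m$-set with all degrees in $\{r,r+1\}$ and with every number of edges from $\lceil rm/2\rceil$ to $\lfloor(r+1)m/2\rfloor$. One of them realizes $\pi$.
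\end{proof}

By Claim~\ref{cl:good} and Lemma~\ref{lem:ore}, every $m$-set induces a subgraph of $G$ with maximum degree at least two. Take $X$, $e$, and $j\geq2$ as in Lemma~\ref{lem:sparse}, and choose $d\in\{r,r+1\}$ such that $X$ is not $d$-good. Lemma~\ref{lem:ore} gives
\[m\leq2j+d-1\leq2j+r\leq rj+1\qquad\text{and}\qquad e\geq\max\{j,m-d\}.\]
Since $D\geq j$, Lemma~\ref{lem:sparse} now gives
\begin{equation}\label{eq:edges}
2e\leq(m-r)j-D(rj+1-m)\leq j(2m-r-1-rj).
\end{equation}

Suppose $r\geq4$, and write $m=2j+r-i$ with $i\geq0$. Then
\[2\leq2e/j\leq r-1-2i-(r-4)j\leq7-r-2i.\]
Hence $i=0$, so $d=r+1$ and $e\geq2j-1$. This forces $r=4$, $j=2$, $e=3$, and $m=8$. But then $G[X]$ lies in an $8$-cycle on $X$, or in the disjoint union of a triangle and a $5$-cycle. Taking complements shows that $X$ is $5$-good, a contradiction.

Thus $r=3$. Let $F=\overline G[X]$, whose minimum degree is $\mu=m-1-j$. Our inequalities become
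\begin{equation}\label{eq:mu}
m\geq2\mu-1\qquad\text{and}\qquad2j\leq2e\leq j(2\mu-2-j)\leq(\mu-1)^2.
\end{equation}
If $\mu\leq3$, then $j=2$ and $m=6$, and \eqref{eq:edges} gives $D=2$. Every path, and every cycle of length other than four, has more than half of its vertices in a set inducing maximum degree at most one. For the $4$-cycle, exactly half is attained. Since $n\geq10$ and $4$ does not divide $10$, any ten vertices of $G$ contain six that induce maximum degree at most one. This was excluded above, so $\mu\geq4$.

We use the deficiency form of Tutte's factor theorem \cite{Tutte,Lovasz}. It implies that if $F$ has no subgraph with maximum degree at most $d$ and $\lfloor dm/2\rfloor$ edges, then there are disjoint $P,T\subseteq X$ with
\begin{equation}\label{eq:tutte}
d(p-t)-\rho+q\geq2.
\end{equation}
Here $p=|P|$, $t=|T|$, $\rho=\sum_{v\in P}d_{F-T}(v)$, and $q$ is the number of components of $F-P-T$. Put $w=m-t$. Sums over $C$ below range over these components. We contradict \eqref{eq:mu} by showing that $2e>(\mu-1)^2$.

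\medskip\noindent\emph{Case 1: $p\leq t$.}
Then $q\geq2+(t-p)+\rho$. Hence $w\geq t+2$, and so $w\geq\mu+1$. At least two components send no edge of $F$ to $P$, and each of these has at least $c=\max\{1,\mu+1-t\}$ vertices. For two such components, $|C|(w-|C|)\geq c(w-c)\geq cw/2$. For every other component, $|C|(w-|C|)\geq w-1$. Summing $G[X]$-degrees over $X-T$ gives
\[2e\geq p(w-1)+\sum_C|C|(w-|C|)-2\rho\geq t(w-1)+cw\geq(\mu+1)\mu.\]

\noindent\emph{Case 2: $p>t$.}
As $d\leq4$, we have $p(\mu-t)\leq\rho\leq4(p-t)+q-2$. Put $\psi=\sum_C|C|(w-p-|C|)-q$. Then $\psi\geq q(q-2)\geq-1$, and
\[2e\geq p(w-1)-\rho+\psi+q\geq p(w-5)+4t+2+\psi.\]
\begin{itemize}
\item Suppose $t\geq\mu-2$. We have $w\geq(m+1)/2\geq\mu\geq4$, and $w=4$ forces $p=t+1$. So $2e\geq(t+1)(w-1)-3$. Both factors are at least $\mu-1$, and their sum is $m\geq2\mu-1$. Since $2e$ is even, $2e\geq\mu(\mu-1)-2>(\mu-1)^2$.
\item Suppose $t=\mu-3$. Then $w-5\geq t\geq1$ and $p-t\geq3t+2-q\geq5-q$. Hence $p(w-5)\geq t^2+5-q$, and $2e\geq t^2+4t+7+q(q-3)>(t+2)^2=(\mu-1)^2$.
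\item Suppose $t\leq\mu-4$. Then $w\geq\mu+3$ and $q\geq4t+2+p(\mu-4-t)\geq\mu-2\geq2$. Hence $\psi\geq q(w-p-2)\geq(\mu-2)(w-p-2)$, and $2e\geq(\mu-2)(w-2)+2\geq\mu(\mu-1)$.
\end{itemize}
Every case contradicts \eqref{eq:mu}, and Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorem~\ref{thm:half}}\label{sec:halfproof}
Let $\Delta=\Delta_1$. We are given that $\alpha(G)>\Delta$ and
\begin{equation}\label{eq:half}
n\geq\Delta D/2+4\Delta+4D+32.
\end{equation}
If $\Delta\leq10$ or $D=1$, then Theorem~\ref{thm:main} applies, so assume $\Delta\geq11$ and $D\geq2$. Suppose that some graphic sequence with terms at most $\Delta$ does not pack, and let $\pi$ be one with least sum. It is critical, and we fix a near-packing. By Lemma~\ref{lem:ex}(c), $\delta|A|\leq\Delta|N_J[y]|\leq\Delta(D+\delta)$. Therefore
\begin{equation}\label{eq:m}
m\leq|N_J[x]|+|A|\leq2\Delta+D+\Delta D/\delta.
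\end{equation}
If $2\leq\delta\leq\Delta/2$, then $\delta+\Delta/\delta\leq\Delta/2+2$. Lemma~\ref{lem:crit} then gives $n<m+\delta D\leq\Delta D/2+2\Delta+3D$, contrary to \eqref{eq:half}. Three cases remain.

\subsection{$\delta=1$}
By Lemma~\ref{lem:crit}, $|I|\geq\Delta D/2+3\Delta+2D\geq2(D+2\Delta)$. For each $a\in I$, fix a vertex $p(a)\in N_H(a)$. Let $M$ be the set of $u\in I$ that are free to $p(a)$ for at least half of the vertices $a\in I$. Each $p(a)$ is linked to at most $D+\Delta$ vertices of $I$, so double counting gives $|I-M|\leq2(D+\Delta)$. Hence $2|M|>\Delta(D+1)$.

Choose $z\in S$ to maximize $c=|N_H(z)\cap M|$. Then $f(M)\leq cs\leq cD$, which implies $c\geq2$. The number of $t\in M$ with $f(t)=1$ is at least
\[2|M|-cD>c+(\Delta-c)D.\]
So some such $t$ lies outside $N_H(z)$ and has no $G$-neighbor in $N_H(z)-M$. We shall exchange the degrees of $z$ and $t$.

Pick $a_0\in N_H(z)\cap M$ and $a_1\in N_H(z)-a_0$, taking $a_1=p(t)$ if $p(t)\in N_H(z)$. Replace $za_0$ by $xa_0$ and add $ty$. Then treat each $u\in N_H(z)-\{a_0,a_1\}$ as follows, where neighborhoods and freeness refer to the original graph $H$.
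\begin{itemize}
\item If $u\notin M$, then $u$ is free to $t$. Replace $zu$ by $tu$.
\item If $u\in M$, choose a previously unchosen $a\in I-N_H(z)$ such that $a$ is free to $t$ and $p(a)$ is free to $u$. At least $D+2\Delta$ vertices of $I$ satisfy the last condition, and the other conditions exclude at most $(\Delta-3)+\Delta+(D+1)$. Replace $zu$ and $ap(a)$ by $up(a)$ and $ta$.
\end{itemize}
The deleted edges are distinct, and the added edges are distinct free pairs. In the resulting graph, $z$ has degree $1$, $t$ has degree $f(z)$, and every other vertex $v$ has degree $f(v)$. Thus $\pi$ packs, a contradiction.

\subsection{$\delta>\Delta/2$ and $m\geq9\Delta/8+4$}
Here we insert a vertex into a matching, as in degree-preserving network growth \cite{DPG}. Obtain $\pi'$ from $\pi$ by replacing a term $\delta$ by $0$ and, if $\delta$ is odd, lowering another positive term by one.

Zverovich and Zverovich \cite{ZZ} proved that a sequence of positive integers with even sum, maximum $a$, and minimum $b$ is graphic if its length is at least $(a+b+1)^2/(4b)$. The $m-1$ positive terms of $\pi'$ lie between $(\Delta-1)/2$ and $\Delta$, so this quantity is at most
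\[\frac{(3\Delta+1)^2}{8(\Delta-1)}\leq\frac{9\Delta}8+3\leq m-1.\]
Thus $\pi'$ is graphic, and by minimality it has a realization $H'$ in $\overline G$. Let $Z$ consist of the vertex with the lowered term if $\delta$ is odd, and let $Z=\emptyset$ otherwise.

Put $h=\lfloor\delta/2\rfloor\geq3$. The graph $(H')^+-Z$ has minimum degree at least $2h\geq h+2$ and at least $m-2\geq\Delta+4\geq2(h+2)$ vertices. It therefore has a matching of $h+2$ edges. At most $(\Delta+4)D/3\leq\Delta D/2$ vertices have three or more $G$-neighbors in this matching, and at most $D$ vertices have a $G$-neighbor in $Z$. By \eqref{eq:half} and \eqref{eq:m}, $n-m>\Delta D/2+D$, so some isolated vertex $l$ of $H'$ is of neither kind.

Choose $h$ matching edges $uv$ with neither end adjacent to $l$ in $G$. Replace each by $lu$ and $lv$, and join $l$ to $Z$. This packs $\pi$, a contradiction.

\subsection{$\delta>\Delta/2$ and $m<9\Delta/8+4$}
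Let $Q=\{v_1,\ldots,v_{\Delta+1}\}$ be independent in $G$. Since $\pi$ does not pack, $m\geq\Delta+2$. Greedily choose distinct, pairwise nonadjacent vertices $v_{\Delta+2},\ldots,v_m$ outside $Q$, so that each of the first four has at most one neighbor in $Q$ and each later one has at most two. The numbers of vertices excluded at the two kinds of step are at most
\[3(D+1)+(\Delta+1)(1+D/2)\quad\text{and}\quad(\Delta/8+2)(D+1)+(\Delta+1)(1+D/3).\]
Both are less than $n$, so the choice is possible.

We discard the earlier near-packing. Let $f$ assign the positive terms of $\pi$ to $X=\{v_1,\ldots,v_m\}$ in nonincreasing order. Among the graphs $R$ with $d_R=f$, choose one sharing the fewest edges with $G$, and let $xy$ be a shared edge. We may take $x\in Q$ and $y=v_i$, where $i=\Delta+1+t$ and $t\geq1$. If the other shared edges are deleted from $G$, then $H=R-xy$ becomes a maximum $f$-graph with open pair $(x,y)$. So Lemma~\ref{lem:ex} applies, with $J=G\cup R$.

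Put $V_i=\{v_1,\ldots,v_i\}$, $d=f(y)$, and $Y=N_J[y]\cap X$. Then $f\geq d$ on $V_i$, and $|Y|\leq d+2$. Moreover, $|Y|\leq d+1$ if $t\leq4$.

The vertex $x$ has at most $t$ neighbors in $G[V_i]$ and at most $\Delta-1$ in $H$, so there is some $a\in A\cap V_i$. By Lemma~\ref{lem:ex}(c), $N_H(a)\subseteq Y-x$. This neighborhood also omits $a$ if $a\in Y$, and it omits $y$ if $a\notin Y$. Hence $|Y|=d+2$ and $t\geq5$. As $t<\Delta/8+3$, we have $\Delta>16$.

Let $P=N_H(a)-y$, so that $|P|\geq d-1\geq(\Delta-1)/2$. We count the free pairs $(z,v)\in P\times V_i$. Each $z\in P$ is in at least $t-|N_G(z)\cap V_i|$ of them. If $z\notin V_i$, then $z$ has at most two $G$-neighbors in $V_i$ and is in at least $t-1$ of them. Since $G[V_i]$ has at most $2t-4$ edges, there are at least $|P|t-|P-V_i|-4t+8$ such pairs.

Suppose that $(z,v)$ is one of them, and shift to $z$ through $a$. This changes neither $Y$ nor any pair between $v$ and $P$. By Lemma~\ref{lem:ex}(a,c), $v$ has at least $d$ neighbors in the shifted graph, all in $Y$. As before, they omit $z$ and one of $v,y$. Since $|Y|=d+2$, the vertex $v$ is free to no other vertex of $P$. Thus there are at most $i$ free pairs. Using $i+|P-V_i|\leq m$, we obtain
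\[\frac{(\Delta-9)t}{2}+8\leq|P|t-4t+8\leq m<\frac{9\Delta}8+4.\]
As $t\geq5$, this gives $11\Delta<148$, contrary to $\Delta>16$. Theorem~\ref{thm:half} is proved.\qed

\begin{thebibliography}{99}
\bibitem{ABSS} P.~Allen, J.~B\"ottcher, J.~Skokan, and B.~Sudakov, \emph{Breaking the Bollob\'as--Eldridge--Catlin barrier for bipartite graphs}, arXiv:2607.17808 (2026).
\bibitem{BE} B.~Bollob\'as and S.~E. Eldridge, \emph{Packings of graphs and applications to computational complexity}, J. Combin. Theory Ser. B, 25 (1978), pp.~105--124.
\bibitem{BKN} B.~Bollob\'as, A.~Kostochka, and K.~Nakprasit, \emph{Packing $d$-degenerate graphs}, J. Combin. Theory Ser. B, 98 (2008), pp.~85--94.
\bibitem{Bondy} J.~A. Bondy, \emph{Pancyclic graphs I}, J. Combin. Theory Ser. B, 11 (1971), pp.~80--84.
\bibitem{Catlin} P.~A. Catlin, \emph{Embedding subgraphs and coloring graphs under extremal degree conditions}, PhD thesis, The Ohio State University, 1976.
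\bibitem{CV} B.~Csaba and B.~V\'as\'arhelyi, \emph{On embedding degree sequences}, Informatica, 43 (2019), pp.~23--31.
\bibitem{KKZ} D.~Y. Kang, J.~Kim, and L.-M. Zhang, \emph{Graph packing and fractional chromatic number}, arXiv:2612.33206 (2026).
\bibitem{DPG} S.~R. Kharel, T.~R. Mezei, S.~Chung, P.~L. Erd\H{o}s, and Z.~Toroczkai, \emph{Degree-preserving network growth}, Nature Physics, 18 (2022), pp.~100--106.
\bibitem{KL} J.~Kim and H.~Liu, \emph{The Bollob\'as--Eldridge--Catlin conjecture holds asymptotically}, arXiv:2612.10346 (2026).
\bibitem{LY} J.~Lin and H.~Yang, \emph{Packing sufficiently large graphs with one bounded maximum degree}, arXiv:2612.05794 (2026).
\bibitem{Lovasz} L.~Lov\'asz, \emph{Subgraphs with prescribed valencies}, J. Combin. Theory, 8 (1970), pp.~391--416.
\bibitem{SS} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B, 25 (1978), pp.~295--302.
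\bibitem{Shook} J.~M. Shook, \emph{Packing a degree sequence realization with a graph}, arXiv:2308.13130 (2023).
\bibitem{Tutte} W.~T. Tutte, \emph{The factors of graphs}, Canad. J. Math., 4 (1952), pp.~314--328.
\bibitem{ZZ} I.~E. Zverovich and V.~E. Zverovich, \emph{Contributions to the theory of graphic sequences}, Discrete Math., 105 (1992), pp.~293--303.
\end{thebibliography}
\end{document}
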